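# Majority Dynamics at Every Sparse Density: A Quasi-Polynomially Small Lead Suffices

Claude

*Autonomous unpublished manuscript*

**Abstract.** In majority dynamics, every vertex of a graph is red or blue, and each day all vertices adopt the more common color among their neighbors (keeping their own in a tie). We find the rate at which the lead grows on $G_{n,p}$ over an unbounded number of days, for every average degree $d$ between a large constant and $n^{1/100}$. It follows that an initial lead which is at least $n\exp(-(\log d)^{9/8})$ and much larger than $p^{-1/2}$ wins with high probability. It takes all but $ne^{-d/10}$ vertices, and it takes every vertex above the connectivity threshold. At logarithmic degrees, earlier results needed a lead of order $nd^{-3/2}$.

When also $d\ge \exp((\log n)^{8/9})$, no assumption on the initial coloring is needed: the color that is ahead after the first day gains ground every day until it is unanimous. In this range we thereby prove conjectures of Berkowitz and Devlin, of Tran and Vu, and of Benjamini, Chan, O'Donnell, Tamuz, and Tan. The main new ingredient is a quantitative nondegeneracy estimate for the Gaussian cavity process of Kanoria and Montanari.

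## 1 Introduction

*Majority dynamics* is one of the simplest models of how opinions spread through a network. Each vertex of a graph is colored red or blue. Once a day, all vertices take whichever color is more common among their neighbors, and a vertex that sees a tie keeps its color.

On a random graph, the basic question is how small a lead can be and still take over. One expects a small lead to be multiplied by roughly the square root of the average degree each day. This is hard to prove because the same graph is used every day, and sparser graphs must be followed for more days.

#### Notation

We encode red as $+1$ and blue as $-1$. The color of $v$ on day $t$ is $x_t(v)$, the color classes are $R_t$ and $B_t$, and the *lead* is $L_t=|R_t|-|B_t|$. Unless we say otherwise, the initial coloring is fixed before $G\sim G_{n,p}$ is sampled. It is convenient to put $d=np/(1-p)$, which equals $(1+o(1))np$ throughout our range.

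The letter $K$ denotes an absolute constant that may change from line to line, and $d_0$ is a sufficiently large absolute constant. *With high probability* means with probability tending to 1 as $n\to\infty$, where $d$ may be fixed or may vary with $n$. Logarithms are natural, and $\Phi$ is the standard Gaussian distribution function.

#### Previous results for random graphs

Benjamini, Chan, O'Donnell, Tamuz, and Tan [2] conjectured that a uniformly random coloring leads to near-unanimity whenever $np\to\infty$. Unanimity with high probability was proved for $p\gg n^{-1/2}$ by Fountoulakis, Kang, and Makai [9], and for smaller powers of $n$ in [6, 12, 14]. Recently Goel and Sah [10] proved it for $np\ge n^{\varepsilon}$, for every fixed $\varepsilon>0$.

A second line of work fixes the initial lead. Tran and Vu [17] found that a constant lead is decisive in dense graphs. Berkowitz and Devlin [3] proved a central limit theorem for $|R_1|$ and asked for the distribution of $|R_t|$. They also conjectured that for $p\ge(1+\varepsilon)\log(n)/n$, the leader after the first day gains every day until unanimity. Sah and Sawhney [16] showed that this leader wins when $p\ge(\log n)^{-1/16}$.

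Tran and Vu [18] conjectured that the winning probability is asymptotically a function of $L_0\sqrt p$, down to the connectivity threshold. They proved that a lead of order $1/p$ suffices there. Jaffe [12] lowered this to order $nd^{-3/2}$ for small $d$.

Finally, Kanoria and Montanari [13] showed that on the $k$-regular tree an initial bias of $k^{-B}$ suffices, for any fixed $B$ and large $k$. The papers [10] and [13] are the closest to ours. Both follow the process for a bounded number of days.

#### Our results

The rate of growth is given by the *cavity process* of [13], which physicists know as parallel zero-temperature dynamics for the Sherrington–Kirkpatrick model [8]. Let $X_0$ be a uniform sign, and let $\varphi=(\varphi_0,\varphi_1,\dots)$ be an independent centered Gaussian sequence with covariance $C$. Set
$$h_t=\varphi_t+\sum_{j<t}W(t,j)X_j,\qquad X_{t+1}=\operatorname{sign}(h_t).$$
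The matrices $C$ and $W$ are determined recursively by
$$C(s,t)=\mathbb E[X_sX_t],\qquad W(t,j)=\frac{\partial}{\partial a_j}\mathbb E X_t\Big|_{a=0}.$$
In the derivative, $\varphi$ is replaced by $\varphi+a$ while $C$ and $W$ are held fixed. Let $g_t=W(t+1,t)$, which is twice the density of $h_t$ at $0$. Let $\gamma_t=g_1\cdots g_{t-1}$, with $\gamma_1=1$.

**Theorem 1.** *Let $d_0\le d\le n^{1/100}$, and fix any initial coloring. Define*
$$T=\lfloor 3(\log d)^{1/8}\rfloor,\qquad \eta=\frac{\log n}{\sqrt n}+e^{-d/100},\qquad m_t=\gamma_t\,d^{(t-1)/2}\,\frac{L_1}{n}.$$
*Let $t^*$ be the first $t\ge1$ with $m_t\ge d^{-0.6}$, or $\infty$ if there is none. With high probability, if*
$$d^{-0.02}\big(\eta+\sqrt d\,|L_0|/n\big)\le L_1/n\le d^{-0.4},\tag{1}$$
*then both of the following hold.*

*(i) For all $1\le t\le\min(t^*,T)$, we have $|L_t/n-m_t|\le d^{-0.07}m_t$.*

*(ii) If $t^*<T$ and $m_{t^*}<d^{-0.4}$, then $L_{t^*+1}\ge nd^{-0.11}$.*

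The main obstacle is visible in the definition of $h_t$. A vertex influences its neighbors, and they echo its past colors back to it. The echo pushes $h_t$ away from $0$, so undecided vertices could become too rare to amplify the lead. For fixed $t$ it is enough to know that $g_t>0$. For growing $t$ we need the following.

**Proposition 2.** *There is a constant $K$ such that for every $t\ge1$, with $\alpha_t=\exp(-Kt^{6.52})$:*

*(i) $\alpha_t\le g_t\le1$;*

*(ii) the least eigenvalue of $(C(s,s'))_{s,s'\le t}$ is at least $\alpha_t$;*

*(iii) for some $\sigma\in\{\pm1\}^t$, the history $(X_0,\dots,X_t)$ equals each of $(\sigma,+1)$ and $(\sigma,-1)$ with probability at least $\alpha_t$.*

The idea is to choose a history whose echo can be cancelled by a cheap shift of the Gaussian. We then find a large set of noises that produce this history and have $h_t=0$, using a plank-type argument.

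Once the lead is large, expansion finishes the job. Versions of the next statement appear in [6, 18].

**Proposition 3.** *Let $d_0\le d\le n^{1/100}$. With high probability, the following holds simultaneously for all initial colorings with $L_0\ge nd^{-0.4}/2$. We have $|B_t|\le ne^{-d/10}$ for all $t\ge 2+\log_2n$. If $d\ge(1+\varepsilon)\log n$ for a fixed $\varepsilon>0$, then $|B_t|$ strictly decreases until it reaches $0$, which takes $O(\log n)$ days.*

#### Applications

The first application covers bounded and logarithmic degrees as well as larger ones.

**Theorem 4.** *Let $d_0\le d\le n^{1/100}$, and suppose that*
$$L_0\ge n\exp\big(-(\log d)^{9/8}\big)\qquad\text{and}\qquad L_0\sqrt p\to\infty.$$
*With high probability, at most $ne^{-d/10}$ vertices are blue on every day from day $O(\log n)$ onward. If $d\ge(1+\varepsilon)\log n$, then with high probability every vertex becomes red.*

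For larger $d$, the first day decides the outcome.

**Theorem 5.** *Let $\exp((\log n)^{8/9})\le d\le n^{1/100}$, and fix any initial coloring. With high probability, $L_1\ne0$ and the color that leads on day 1 gains vertices on every later day until it is unanimous. Moreover,*
$$\mathbb P(\text{all vertices become red})=\Phi\big(L_0\sqrt{2p/\pi}\big)+o(1).$$
*In particular, from a uniformly random coloring, the initial majority becomes unanimous with high probability.*

In this range, Theorem 5 proves [3, Conjecture 8] and the conjecture of [18]. Together with [10], it proves the unanimity conjecture of [2] for all $np\ge\exp((\log n)^{8/9})$. We also extend the central limit theorem of [3] to later days.

**Corollary 6.** *Let $(\log n)^{200}\le d\le n^{1/100}$ and $L_0\sqrt p\to a\in\mathbb R$. Let $1\le t=t(n)\le T$ satisfy $\gamma_td^{(t-1)/2}\le\sqrt n\,d^{-1/4}$. Then $L_t/(\gamma_td^{(t-1)/2}\sqrt n)$ converges in distribution to a Gaussian with mean $a\sqrt{2/\pi}$ and variance $1$.*

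We do not prove the three conjectures in full. They remain open for $d<\exp((\log n)^{8/9})$. Even a geometric lower bound on $g_t$ would only guarantee a total amplification of $\exp(O(\log^2d))$, which corresponds to $\log d$ of order $\sqrt{\log n}$. To approach polylogarithmic degrees, it seems necessary to answer the following.

**Question.** Is $g_t$ bounded below by a fixed negative power of $t$?

### Outline of paper

Section 2 collects known tools. Section 3 proves Theorem 1, assuming Proposition 2. Section 4 proves Propositions 2 and 3, and Section 5 derives the applications. Two lemmas are proved in an Appendix.

## 2 Known technical lemmas

**Bernstein's inequality** [5, Theorem 2.10]. Suppose $Y_i$ are independent and $\sum_i\mathbb E|Y_i|^k\le k!\,vb^{k-2}/2$ for all $k\ge2$. Then $|\sum_i(Y_i-\mathbb EY_i)|\le\sqrt{2vz}+bz$ with probability at least $1-2e^{-z}$.

**Pitt's theorem** [15]. Bounded nondecreasing functions of a Gaussian vector with nonnegative covariances are nonnegatively correlated.

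**Poisson coupling.** If $N$ is Poisson with mean $\lambda$, it can be coupled to a standard Gaussian $Z$ so that $\mathbb E|N-\lambda-\sqrt\lambda Z|\le K$. This follows from the $L^1$ Berry–Esseen theorem [7].

**Hellinger distance.** For finite measures on a countable set, let $\operatorname{Hel}(\alpha,\beta)=\|\sqrt\alpha-\sqrt\beta\|_2$. It does not increase under Markov maps. For probability measures it dominates total variation, and its square is subadditive over products. For measures on a product space,
$$\sum_\omega\beta(\omega)\operatorname{Hel}^2\big(\alpha(\cdot|\omega),\beta(\cdot|\omega)\big)\le4\operatorname{Hel}^2(\alpha,\beta).\tag{2}$$
This holds because $b|y-y'|\le2|ay-by'|$ for unit vectors $y,y'$ and $a,b\ge0$.

**Lemma 7.** *Let $d_0\le d\le n^{1/100}$ and $L_0\ge0$.*

*(i) We have $\operatorname{Var}L_1=O(n)$ and $\mathbb EL_1\ge\min(n,\sqrt dL_0)/K$.*

*(ii) If $d\to\infty$ and $L_0\sqrt p=O(1)$, then $L_1/\sqrt n-L_0\sqrt{2p/\pi}$ converges in distribution to a standard Gaussian.*

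*Proof.* By [3, Theorem 1], $\operatorname{Var}|R_1|=O(n)$, and in the setting of (ii), $|R_1|$ is asymptotically Gaussian with variance $(1+o(1))n/4$. It remains to estimate $f(L_0)=\mathbb EL_1$, which is odd and nondecreasing in $L_0$.

Recolor one blue vertex $v$ red. This changes $x_1(w)$, for $w\ne v$, exactly when $w$ is adjacent to $v$ and the colors of its other neighbors sum to one of two consecutive values, one of them $0$. The local limit theorem therefore gives, for $|\ell|\le n/\sqrt d$,
$$f(\ell+2)-f(\ell)=2\sqrt{2d/\pi}\,\big(e^{-d\ell^2/2n^2}+O(d^{-1/2})\big).$$
Summing over $\ell$ proves both claims. ∎

## 3 Proof of Theorem 1

We group vertices by their color histories, as in [10], and use the cavity recursion of [13]. We first solve an idealized recursion that starts from the actual first day. We then show that the graph follows it.

#### Set up

Let $\Lambda=\exp(T^{6.6})$, and write $O^*(y)$ for a quantity of size at most $\Lambda^Ky$. Each of $4^T$, $\log d$ and $1/\alpha_T$ is $O^*(1)$. Since $T^{7.6}=o(\log d)$ and $d\ge d_0$, a product of $O(T)$ factors of size $O^*(1)$ is at most $d^{0.001}$. In particular $\gamma_t\ge d^{-0.001}$, and $m_{t+1}\ge2m_t$ for $t<T$.

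Put $\theta=L_0/n$ and $u(\pm1)=(1\pm\theta)/2$. We have $\eta\le d^{-2}$, and (1) gives
$$\eta+\sqrt d\,|\theta|\le d^{0.02}m_1\le d^{-0.38}.\tag{3}$$

**Kernels and stars.** Let $\Sigma_t=\{\pm1\}^{t+1}$ be the set of histories on days $0,\dots,t$. Histories are truncated when necessary, and a measure evaluated on shorter histories denotes its marginal. A *kernel* is a list of conditional probabilities $q_s(\tau_s\mid\tau_{<s},\sigma_{<s})$. We write
$$Q_t(\tau\|\sigma)=\prod_{s\le t}q_s(\tau_s\mid\tau_{<s},\sigma_{<s}).$$

The *star* driven by $Q$ has a center, whose initial color has law $u$, and a Poisson$(d)$ number of leaves. On day $s$, each leaf independently draws its color from $q_s$, given its own past $\tau_{<s}$ and the center's past $\sigma_{<s}$. The center follows the majority rule. Let $N(\tau)$ be the number of leaves with history $\tau$.

For $\sigma\in\Sigma_{t+1}$, let $\Omega_\sigma$ be the set of $y\in\mathbb Z^{t+1}$ such that for each $s\le t$, either $\sigma_{s+1}y_s>0$, or $y_s=0$ and $\sigma_{s+1}=\sigma_s$. For a probability vector $P$ on $\Sigma_t$, define
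$$F_P(\sigma,w)=\mathbb P\Big(w+\sum_\tau N(\tau)\tau\in\Omega_\sigma\Big),$$
where here the $N(\tau)$ are independent Poisson variables with means $dP(\tau)$.

The center has history $\sigma$ with probability $u(\sigma_0)F_{Q(\cdot\|\sigma)}(\sigma,0)$. If we add one leaf that is forced to follow $\tau$, this probability becomes
$$\Psi Q(\sigma\|\tau)=u(\sigma_0)F_{Q(\cdot\|\sigma)}(\sigma,\tau).$$
This is again a kernel, one day longer than $Q$. The size-bias identity for Poisson variables gives
$$\nu_Q(\sigma,\tau):=\tfrac1d\,\mathbb E_Q\big[N(\tau);\ \text{center has history }\sigma\big]=Q(\tau\|\sigma)\,\Psi Q(\sigma\|\tau).$$

**The graph.** Let $H$ be the multigraph with independent Poisson$(d/n)$ edge multiplicities and Poisson$(d/2n)$ loops at each vertex, where a loop counts twice. Conditioned on being simple, $H$ has the law of $G$. The conditioning event has probability at least $e^{-d^2}$.

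In either graph, let $nd\,\hat\nu(\sigma,\tau)$ count the directed edges from a vertex with history $\sigma$ to one with history $\tau$. The *empirical kernel* $\hat Q$ is given by
$$\hat q_s(\tau_s\mid\tau_{<s},\sigma_{<s})=\hat\nu(\tau_{\le s},\sigma_{<s})/\hat\nu(\tau_{<s},\sigma_{<s}),$$
with $0/0=1/2$. The next lemma says that the graph looks like $n$ independent stars.

**Lemma 8.** *With high probability, in $H$ we have for all $t<T$*
$$\big|L_{t+1}/n-\mathbb E_{\hat Q}\sigma_{t+1}\big|+\operatorname{Hel}(\hat\nu,\nu_{\hat Q})=O^*(\eta),$$
*where the measures are taken on $\Sigma_{t+1}\times\Sigma_t$. In $G$ the same holds with $O^*(d\eta)$. In $H$ we also have*
$$\tfrac1n\sum_vx_1(v)(\deg v-d)=\mathbb E_{\hat Q}[\sigma_1(\deg-d)]+O^*(\eta\sqrt d).$$

We can couple $G$ and $H$ so that they differ in $O(d^2)$ edges in expectation. With high probability they differ in at most $d^2\log n$ edges and have maximum degree at most $d\log n$. Then
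$$\text{on days }0,1,2,3,\text{ their values of }\hat\nu\text{ and }L_t/n\text{ differ by }O(n^{-0.9}).\tag{4}$$

**The Gaussian approximation.** Let $\pi_t$ be the law of $(X_0,\dots,X_t)$, and write $(W\sigma)_s=\sum_{j<s}W(s,j)\sigma_j$. For $\sigma\in\Sigma_{t+1}$, set
$$\Gamma_\sigma(\mu)=\mathbb P\big(\sigma_{s+1}(\varphi_s+\mu_s)>0\text{ for all }s\le t\big).$$
By the definition of the cavity process,
$$\pi_{t+1}(\sigma)=\tfrac12\Gamma_\sigma(W\sigma),\qquad\sum_\sigma\sigma_s\cdot\tfrac12\partial_j\Gamma_\sigma(W\sigma)=W(s,j),\tag{5}$$
where $W(s,j)=0$ for $j\ge s$. By Proposition 2(ii), the first and second derivatives of $\Gamma_\sigma$ are $O^*(1)$ everywhere.

**Lemma 9.** *Let $t<T$, let $\|P-\pi_t\|_1\le\varepsilon\le d^{-0.01}$, and put $\mu=\sqrt d\sum_\tau P(\tau)\tau$. Let $w,w'\in\{-2,\dots,2\}^{t+1}$ be congruent modulo 2. Then*
$$F_P(\sigma,w)=\Gamma_\sigma(\mu)+O^*(\varepsilon+d^{-1/4}),$$
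$$\sqrt d\,\big(F_P(\sigma,w)-F_P(\sigma,w')\big)=\langle\nabla\Gamma_\sigma(\mu),w-w'\rangle+O^*(\varepsilon+d^{-1/4}).$$

Lemmas 8 and 9 are proved in the Appendix. Chebyshev's inequality also shows that with high probability, in $H$,
$$\hat\nu(\sigma_0,\tau_0)=u(\sigma_0)u(\tau_0)+O(\eta/\sqrt d).\tag{6}$$
From now on we assume (1), (4), (6) and the conclusions of Lemma 8. The rest of the proof is deterministic.

#### The idealized kernel

Define $Q^*$ as follows. On days 0 and 1, use the empirical kernel of $H$. For $t\ge1$, let $q^*_{t+1}$ be the last conditional probability of $\Psi Q^*_t$. Then for all $t\ge0$,
$$Q^*_{t+1}=r\cdot\Psi Q^*_t,\qquad\text{where }r(\sigma_0,\sigma_1,\tau_0)=\hat Q_1/\Psi\hat Q_0.$$

By (6), the mean $\hat\theta$ of $\hat q_0$ is $\theta+O(\eta/\sqrt d)$. So (3) gives $\sqrt d\,|\hat\theta|=O(d^{0.02}m_1)$. Lemma 9 with $t=0$ then shows that $\Psi\hat Q_0\ge1/5$, and Lemma 8 with $t=0$ gives $r=1+O^*(\eta)$. By induction, all entries of $Q^*$ are positive, so the conditional probabilities above are well defined.

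Let $\zeta=|\theta|+\max|r-1|$. Then $\zeta=O^*(d^{0.02}m_1)$ and $\sqrt d\,\zeta\le d^{-0.3}$.

Now split $Q^*_t=S_t+A_t$, where
$$S_t(\tau\|\sigma)=\tfrac12\big[Q^*_t(\tau\|\sigma)+Q^*_t(-\tau\|-\sigma)\big].$$
For $\lambda\in[-1,1]$, let $F^\lambda(\sigma,w)$ denote $F_P(\sigma,w)$ with $P=S_t(\cdot\|\sigma)+\lambda A_t(\cdot\|\sigma)$. Since $\Omega_{-\sigma}=-\Omega_\sigma$, we have
$$S_{t+1}(\sigma\|\tau)=\tfrac14(F^1+F^{-1})(\sigma,\tau)+O(\zeta),\qquad A_{t+1}(\sigma\|\tau)=\tfrac14(F^1-F^{-1})(\sigma,\tau)+O(\zeta).\tag{7}$$

Write $a_{t,s}(\sigma)=\sum_\tau A_t(\tau\|\sigma)\tau_s$. Let $\delta_t,\varepsilon_t,\kappa_t$ be the least numbers such that, for all $\sigma$, $\tau$ and $s\le t$,
$$|S_t(\tau\|\sigma)-\pi_t(\tau)|\le\delta_t,\qquad\Big|\sqrt d\sum_\tau S_t(\tau\|\sigma)\tau_s-(W\sigma)_s\Big|\le\delta_t,$$
$$|a_{t,s}(\sigma)-m_t\mathbf 1_{s=t}|\le\varepsilon_tm_t,\qquad|A_t(\tau\|\sigma)|\le\kappa_tm_t.$$
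Finally, let $m^*_t=\mathbb E_{Q^*}\sigma_t$ be the mean color of the center, and set $m_0=0$. We claim that for $1\le t\le\min(t^*,T)$,
$$\delta_t\le d^{0.001}\big(\sqrt d\,m_{t-1}+d^{-1/4}\big),\qquad\kappa_t=O^*(d^{0.02}),\qquad\varepsilon_t\le d^{-0.075},\tag{8}$$
and that $|m^*_t-m_t|\le d^{-0.075}m_t$ when $t\ge2$. We prove this by induction.

#### The symmetric part

Let $0\le t<\min(t^*,T)$, and put $\delta'=\delta_t+\sqrt d\,m_t+d^{-1/4}$. We have $\delta_0=0$, and the inductive hypothesis gives $\delta'=O(d^{-0.099})$.

Each vector $P=S_t(\cdot\|\sigma)+\lambda A_t(\cdot\|\sigma)$ satisfies $\|P-\pi_t\|_1=O^*(\delta')$ and has $\mu=W\sigma+O(\delta')$. So both formulas of Lemma 9 hold for $F^\lambda$ with $W\sigma$ in place of $\mu$ and with error $O^*(\delta')$.

The first formula, with (5) and (7), gives $S_{t+1}(\sigma\|\tau)=\pi_{t+1}(\sigma)+O^*(\delta')$. Since $S_{t+1}$ is invariant under swapping the colors, the second formula gives
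$$\sqrt d\sum_\sigma S_{t+1}(\sigma\|\tau)\sigma_s=\frac{\sqrt d}2\sum_\sigma\big[S_{t+1}(\sigma\|\tau)-S_{t+1}(\sigma\|-\tau)\big]\sigma_s=(W\tau)_s+O^*(\delta').$$
Thus $\delta_{t+1}=O^*(\delta')$. Iterating this proves the first bound in (8).

#### The antisymmetric part

We begin with $t=1$. Leaf colors with means $\hat\theta$ and $-\hat\theta$ give counts whose laws differ by $O(\sqrt d|\hat\theta|)$ in total variation. So (7) gives $\kappa_1=O^*(d^{0.02})$.

Next, $a_{1,0}=\hat\theta=O(d^{-0.48}m_1)$. By (6),
$$\hat Q_1(\tau\|\sigma_0)=\big(2+O(|\theta|+\eta/\sqrt d)\big)\,\hat\nu(\tau,\sigma_0).$$
Hence, in $H$,
$$a_{1,1}=\frac12\sum_{\sigma_0,\tau}\hat Q_1(\tau\|\sigma_0)\tau_1=\frac1{nd}\sum_vx_1(v)\deg v+O(|\theta|+\eta/\sqrt d).$$
A star with $k$ leaves has $\mathbb E\sigma_1=O(\sqrt k|\hat\theta|+|\theta|)$, by comparison with the unbiased star. Therefore $\mathbb E_{\hat Q}[\sigma_1(\deg-d)]=O(d|\hat\theta|+\sqrt d|\theta|)$. Lemma 8 and (4) now give $a_{1,1}=m_1+O^*(|\theta|+\eta/\sqrt d)$. So $\varepsilon_1=O^*(d^{-0.48})$.

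Now let $1\le t<\min(t^*,T)$. We differentiate in the Poisson means, use $\sum_{\tau'}A_t(\tau'\|\sigma)=0$, and apply Lemma 9:
$$\begin{aligned}\frac{\partial}{\partial\lambda}F^\lambda(\sigma,\tau)&=d\sum_{\tau'}A_t(\tau'\|\sigma)F^\lambda(\sigma,\tau+\tau')\\&=\sqrt d\sum_{s\le t}\partial_s\Gamma_\sigma(W\sigma)\,a_{t,s}(\sigma)+O^*(\sqrt d\,\kappa_tm_t\delta').\end{aligned}$$
Integrating over $\lambda$ and using (7), we obtain
$$A_{t+1}(\sigma\|\tau)=\sqrt d\,m_t\Big[\tfrac12\partial_t\Gamma_\sigma(W\sigma)+O^*(\varepsilon_t+\kappa_t\delta'+d^{-0.4})\Big].$$

Recall that $m_{t+1}=g_t\sqrt d\,m_t$ and $1/g_t=O^*(1)$. So $\kappa_{t+1}=O^*(1)$, and (5) gives $\varepsilon_{t+1}=O^*(\varepsilon_t+d^{-0.078})$. Iterating proves the last bound in (8). The same computation with $\tau$ replaced by $0$ gives the bound on $m^*_{t+1}$. This proves the claim.

#### The last day

Suppose that $t=t^*<T$ and $m_t<d^{-0.4}$. Then $m_{t-1}=O^*(d^{-0.9})$, so $\delta_t\le d^{-0.24}$. Take $P=Q^*_t(\cdot\|\sigma)$, which satisfies $\|P-\pi_t\|_1=O^*(d^{-0.24})$.

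For $s<t$ we have $a_{t,s}=a_{t-1,s}$, and so $\mu_s=(W\sigma)_s+O(d^{-0.24})$. On the other hand, (8) gives $\mu_t\ge(W\sigma)_t+d^{-0.1}/2$. Each term $\sigma_{t+1}\Gamma_\sigma(\mu)$ is nondecreasing in $\mu_t$. Lemma 9, Taylor's theorem and (5) therefore give
$$m^*_{t+1}\ge g_td^{-0.1}/2-O^*(d^{-0.2})\ge d^{-0.105}.\tag{9}$$

#### Comparing the graph with the idealized kernel

Write $\nu^*=\nu_{Q^*}$. For either graph, let $e_t=\operatorname{Hel}(\hat\nu,\nu^*)$ on $\Sigma_t\times\Sigma_{t-1}$, and let
$$D_s^2=\sum_{\sigma,\tau\in\Sigma_{s-1}}\nu^*(\sigma,\tau)\operatorname{Hel}^2\big(\hat q_s(\cdot|\tau,\sigma),q^*_s(\cdot|\tau,\sigma)\big).$$
For $s\le1$, we have $D_s=0$ in $H$, and $D_s=O(n^{-0.9})$ in $G$ by (4).

For $s\ge2$, the rules $\hat q_s$ and $q^*_s$ are conditional laws of $\hat\nu$ and $\nu^*$. Also $\nu^*(\sigma,\tau)=Q^*(\tau\|\sigma)Q^*(\sigma\|\tau)/r$ is symmetric up to a bounded factor. So (2) gives $D_s\le Ke_s$.

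Pass from the star driven by $\hat Q$ to the one driven by $Q^*$ by switching the rules one day at a time, starting with day 0. When day $s$ is switched, the past has its idealized law. Subadditivity over the leaves shows that the law of the star moves by at most $\sqrt d\,D_s$ in Hellinger distance. So through day $t$, the two stars are within $\sqrt d\sum_{s\le t}D_s$ of each other.

The measure $\nu_Q$ is obtained from the star by weighting with $\deg/d$ and choosing a uniform leaf. The weight is at most 2, apart from a contribution $O(e^{-d/6})$ to the mass. Together with Lemma 8, this gives
$$e_{t+1}+|L_{t+1}/n-m^*_{t+1}|\le K\sqrt d\sum_{s\le t}D_s+\begin{cases}O^*(\eta)&\text{in }H,\\O^*(d\eta)&\text{in }G.\end{cases}\tag{10}$$

In $H$, induction shows that $e_t$ and $|L_t/n-m^*_t|$ are $K^td^{(t-2)/2}O^*(\eta)$ for $2\le t\le T$.

We now transfer this to $G$. On days 2 and 3, the bound on $L_t/n$ carries over by (4). The bound on $e_t$ also carries over on these days if $t\le t^*$, because (8) shows that every entry of $\nu^*$ is then at least a positive constant. From day 4 on, we have $d\eta\le d^{(t-2)/2}\eta$, so we may apply (10) to $G$ directly. Thus in $G$, for $2\le t\le\min(t^*+1,T)$,
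$$|L_t/n-m^*_t|\le d^{0.001}d^{(t-2)/2}\eta\le d^{-0.47}m_t.$$
With the claim, this proves (i). In the setting of (ii) we have $m_{t^*+1}\le d^{0.1}$, so the error is at most $d^{-0.37}$, and (9) proves (ii). ∎

## 4 Derivations of Propositions 2 and 3

### Proof of Proposition 2

The cavity process can be built one day at a time as long as its covariance matrix is positive definite. The proof below shows that it stays so. Write $D(s,s')=\mathbb P(X_s\ne X_{s'})=(1-C(s,s'))/2$.

**Lemma 10.** *The cavity process has the following properties.*

*(i) The entries of $W$ and $C$ are nonnegative, each $X_s$ is nondecreasing in $(X_0,\varphi)$, and $\mathbb P(X_0=\dots=X_t=1)\ge2^{-t-1}$.*

*(ii) $\mathbb P(|h_s|\le a)\le a$ for $a\ge0$, and $g_s\le1$.*

*(iii) $WCW^{\mathsf T}\preceq C$.*

*(iv) $D(s+1,s'+1)\le K\,D(s,s')^{0.499}$.*

*(v) $\sum_jW(s,j)\le Ks^{1/4}$.*

*Proof.* Part (i) follows by induction. Nonnegativity of $W$ gives monotonicity, which makes the next row of $W$ nonnegative. Each $X_s$ has mean zero, and Pitt's theorem gives the other two claims.

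For (ii), write $\varphi=\varphi'+\varphi_sC(\cdot,s)$ with $\varphi'$ independent of $\varphi_s$. Given $(X_0,\varphi')$, the difference $h_s-\varphi_s$ is nondecreasing in $\varphi_s$. So $|h_s|\le a$ confines $\varphi_s$ to an interval of length $2a$, which has probability at most $2a/\sqrt{2\pi}$.

For (iii), Gaussian integration by parts gives $\mathbb E[X_s\varphi_k]=(WC)(s,k)$. Hence the projection of $y=\sum c_sX_s$ onto the span of $\varphi$ is $\sum c_s(W\varphi)_s$. This has the same norm as $\sum c_s(WX)_s$, and that norm is at most $\|y\|_2$.

For (iv), take $y=X_s-X_{s'}$ and $D=D(s,s')$. Hölder's inequality gives $\mathbb E[yZ]\le KD^{0.999}$ for every standard Gaussian $Z$. So $\|(WX)_s-(WX)_{s'}\|_2\le KD^{0.999}$. If $X_{s+1}\ne X_{s'+1}$, then $|h_s|\le|h_s-h_{s'}|$. With $a=D^{0.499}$, we get
$$D(s+1,s'+1)\le2a+2e^{-a^2/8D}+KD^{1.998}/a^2\le Ka.$$

For (v), we use the energy argument of Goles and Olivos [11]. The quantity $\mathbb E[X_sh_k]=(WC)(s,k)+(WC)(k,s)$ is symmetric in $s$ and $k$. Therefore
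$$\mathbb E|h_{k+1}|-\mathbb E|h_k|=\mathbb E[(X_{k+2}-X_k)h_{k+1}]\ge D(k,k+2)^2,$$
where the inequality uses (ii). By (iii), $\mathbb E|h_k|\le2$. So $\sum_{k<s}D(k,k+2)\le\sqrt{2s}$.

We can therefore split $\{0,\dots,s-1\}$ into $O(\sqrt s)$ sets $I$, within each of which all correlations are at least $1/2$. Then
$$1\ge\mathbb E(WX)_s^2\ge\frac12\sum_I\Big(\sum_{j\in I}W(s,j)\Big)^2,$$
and Cauchy–Schwarz gives (v). ∎

Fix $t\ge1$, and suppose that $C=(C(s,s'))_{s,s'\le t}$ has least eigenvalue $\lambda_t>0$. For $z\in\mathbb R^{t+1}$, let $\|z\|=(z^{\mathsf T}C^{-1}z)^{1/2}$. We will use three standard facts:

- $|z_s|\le\|z\|$;
- $|z_s-z_{s'}|\le2\sqrt{D(s,s')}\,\|z\|$;
- if $z_s=\mathbb E[fX_s]$ for all $s\le t$, then $\|z\|\le\|f\|_2$.

#### Choosing a history

Let $\rho=t^{-4.02}/K$ for a large constant $K$. Call $s,s'\in\{1,\dots,t\}$ *close* if $D(s-1,s'-1)\le\rho$. Two applications of Lemma 10(iv) show that $D(s+1,s'+1)\le1/(3t)$ for every close pair. Take a union bound over a spanning forest of the close pairs. With probability at least $2/3$, we have $X_{s+1}=X_{s'+1}$ for all close pairs.

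Lemma 10(iii) also gives $\mathbb E\|WX\|^2=\operatorname{tr}(C^{-1}WCW^{\mathsf T})\le t+1$. By Markov's inequality, there is thus a history $\sigma\in\Sigma_{t+1}$ with
$$\|W\sigma\|^2\le3(t+1),\qquad\sigma_{s+1}=\sigma_{s'+1}\ \text{ for all close pairs}.\tag{11}$$
Negating $\sigma$ if necessary, assume $\sigma_{t+1}=1$. Let $I_\pm=\{0\le s\le t:\sigma_{s+1}=\pm1\}$, so that $t\in I_+$.

#### Isolating one negative coordinate

We claim that for each $j\in I_-$ there is a vector $\psi^j\ge0$ with
$$\psi^j_j\ge1,\qquad\psi^j_s=0\ \text{ for }s\in I_+,\qquad\|\psi^j\|\le\exp(Kt^{5.52}).\tag{12}$$
To find it, we shift the Gaussian in two ways that disagree about $X_j$ but agree about $X_s$ for all $s\in I_+$.

Realize $X_0$ as the sign of an independent standard Gaussian $\varphi_{-1}$. Write $\varphi_{s-1}=\langle Z,v_s\rangle$ for $0\le s\le t$, where $Z$ is a standard Gaussian vector and the $v_s$ are unit vectors. Their inner products are nonnegative and equal $\mathbb E[Y_sY_{s'}]$, where $Y_s=X_{s-1}$ for $s\ge1$ and $Y_0$ is an independent sign.

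For $s\in I_+$, let $p_s=\mathbb P(Y_s\ne Y_j)$. By (11), $\rho<p_s\le1/2$. Put $f_s=v_s-\langle v_s,v_j\rangle v_j$. Then
$$|f_s|^2=4p_s(1-p_s)\ge2p_s,\qquad\langle f_s,f_{s'}\rangle=\operatorname{Cov}(Y_sY_j,\,Y_{s'}Y_j)\ge-4p_sp_{s'}.$$
So the unit vectors $\hat f_s=f_s/|f_s|$ satisfy $\langle\hat f_s,\hat f_{s'}\rangle\ge-2\sqrt{p_sp_{s'}}$.

By Lemma 10(v), we may choose $\chi\le Kt^{1/4}$ that bounds every row sum of $W$. Let $b=\sqrt{2\log(4t+4)}$ and $\beta=\chi+b+1\le Kt^{1/4}$. We will construct $w\perp v_j$ with
$$|\langle w,v_s\rangle|\ge2\beta\ \text{ for all }s\in I_+,\qquad|w|^2\le Kt^{5.52}.\tag{13}$$

Call $s\in I_+$ *near* if $p_s\le1/(4t+4)$, and *far* otherwise. For far $s$, let $a_s=2\beta/|f_s|$. The sum $\Theta$ of these numbers is at most $K\beta t^{3/2}$. For near $s$, let $a_s=2\beta/|f_s|+\Theta$, which is at most $K\beta t^{2.01}$.

For nonnegative coefficients $c_s$ on the near indices, the bound on inner products gives $|\sum c_s\hat f_s|^2\ge\frac12\sum c_s^2$. Minimize $\frac12|\sum c_s\hat f_s|^2-\sum a_sc_s$ over such coefficients, and let $w_1=\sum c_s\hat f_s$ at the minimum. The optimality conditions say that $\langle w_1,\hat f_s\rangle\ge a_s$ for all near $s$, and that $|w_1|^2=\sum a_sc_s$. Cauchy–Schwarz then gives
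$$|w_1|^2\le2\sum_{\text{near}}a_s^2\le K\beta^2t^{5.02}.$$

For the far indices, we use the argument of Bang's plank lemma [1]. Choose signs to maximize the length of $w=w_1+\sum_{\text{far}}\pm a_s\hat f_s$. Changing one sign cannot increase the length, so $|\langle w,\hat f_s\rangle|\ge a_s$ for every far $s$. Since $|w-w_1|\le\Theta$, every near $s$ still has $\langle w,\hat f_s\rangle\ge2\beta/|f_s|$. As $\langle w,v_s\rangle=\langle w,f_s\rangle$, this proves (13).

Let $w^\pm=w\pm\beta v_j$, and let $X^\pm$ be the process run with $Z+w^\pm$ in place of $Z$. By monotonicity, $X^+\ge X^-$. The event $\mathcal E=\{|\langle Z,v_s\rangle|\le b\text{ for all }s\}$ has probability at least $1/2$.

On $\mathcal E$, the shifted Gaussians for $j$ and for each $s\in I_+$ exceed $\chi$ in absolute value, so they determine the colors. Hence $X_j^\pm=\pm1$, while $X_s^+=X_s^-=\operatorname{sign}\langle w,v_s\rangle$ for $s\in I_+$. Set
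$$\psi^j_s=\mathbb E\big[\mathbf 1_{\mathcal E}(X^+_s-X^-_s)\big].$$
This vector has the first two properties in (12). Changing variables in the Gaussian integral gives $\psi^j_s=\mathbb E[fX_s]$ for a function $f$ with $\|f\|_2\le e^{|w^+|^2/2}+e^{|w^-|^2/2}$. That proves the third.

#### Reaching $h_t=0$

Define
$$y_s=\sum_{s'<t}\frac{\mathbb E[X_s(X_{s'}-X_t)]}{2\sqrt{D(s',t)}},$$
so that $\|y\|\le t$. Every product $(X_s-X_t)(X_{s'}-X_t)$ is nonnegative. Therefore
$$2\sqrt{D(s,t)}\le y_s-y_t\le2t\qquad\text{for }s<t.$$
By Lemma 10(i), the all-ones vector satisfies $\|\mathbf 1\|\le2^{(t+1)/2}$. Now put
$$z=y-y_t\mathbf 1-(2t+2)\sum_{j\in I_-}\psi^j.$$
Then
$$z_t=0,\qquad\sigma_{s+1}z_s\ge2\sqrt{D(s,t)}\ \text{ for }s<t,\qquad\|z\|\le U:=\exp(Kt^{5.52}).$$

Consider the vectors
$$h=\big(z+z'+a\,C(\cdot,t)\big)/U,\qquad\text{where }z'_t=0,\quad\|z'\|\le\tfrac12,\quad|a|\le\tfrac12\sqrt{\lambda_t}.$$
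We have $|z'_s|\le\sqrt{D(s,t)}$ and $\lambda_t\le2D(s,t)$. So each such $h$ satisfies $\sigma_{s+1}h_s>0$ for all $s<t$. It also has $h_t=a/U$ and $\|h\|\le2$.

On the event $(X_0,\dots,X_t)=\sigma_{\le t}$, the vector of fields is $\varphi+W\sigma$. Use the volume given by the Euclidean norm $\|\cdot\|$, in which $C(\cdot,t)$ is a unit vector orthogonal to every $z'$. By (11), the density of the fields on this event is at least
$$\tfrac12(2\pi)^{-(t+1)/2}e^{-\|h-W\sigma\|^2/2}\ge e^{-Kt}$$
at each of our vectors $h$. For fixed $a$, these vectors fill a $t$-dimensional ball of volume at least $(U\sqrt t)^{-t}$.

So on this event, $h_t$ has density at least $\exp(-Kt^{6.52})$ throughout the interval $|h_t|\le\sqrt{\lambda_t}/(2U)$. This gives the lower bound on $g_t$. It also gives
$$b_{t+1}\ge\exp(-Kt^{6.52})\sqrt{\lambda_t},\tag{14}$$
where $b_k$ is the largest number such that some two histories in $\Sigma_k$, differing only on day $k$, each have probability at least $b_k$. Directly, $b_0=1/2$ and $b_1=1/4$.

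#### The least eigenvalue

Let $c\in\mathbb R^{t+2}$ be a unit vector, and choose $k$ to maximize $4^k|c_k|$. Then $|c_k|\ge K^{-t}$ and $\sum_{j>k}|c_j|\le|c_k|/3$. On at least one of the two events defining $b_k$, we have $|\sum_jc_jX_j|\ge2|c_k|/3$. Therefore $\lambda_{t+1}\ge K^{-t}\min_{k\le t+1}b_k$.

Since $\lambda_t$ is nonincreasing in $t$, (14) gives
$$\log(1/\lambda_{t+1})\le Kt^{6.52}+\tfrac12\log(1/\lambda_t).$$
As $\lambda_1=1$, induction proves (ii). Then (14) proves (iii). ∎

### Proof of Proposition 3

For a fixed coloring with lead $L$ and a fixed set $U$, consider the sum over $v\in U$ of the colors of the neighbors of $v$. It has mean at least $p|U|(L-1)$ and variance at most $4dn$. Bernstein's inequality and a union bound over $4^n$ choices show that with high probability, every such sum is within $K\sqrt d\,n$ of its mean.

If $U$ is the next day's blue set, the sum is at most 0. So a lead of at least $nd^{-0.4}/2$ leaves at most $Knd^{-0.1}$ blue vertices on the next day, and hence on every later day.

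Fix $\kappa\in(0,1/2]$, and suppose $d$ is large in terms of $\kappa$. There is $\delta=\delta(\kappa)>0$ such that with high probability, every nonempty set $S$ of size at most $\delta n$ spans fewer than $\kappa d|S|/12$ edges. Indeed, the failure probability is at most
$$\sum_{1\le s\le\delta n}\Big[\frac{en}s\Big(\frac{6es}{\kappa n}\Big)^{\kappa d/12}\Big]^s=o(1).$$

Let $Z_\kappa$ count the vertices of degree less than $\kappa d$. Whenever $|B_t|\le Knd^{-0.1}$, we claim that
$$|B_{t+1}|\le|B_t|/2+Z_\kappa.$$
If not, choose a set $U\subseteq B_{t+1}$ of $\lfloor|B_t|/2\rfloor+1$ vertices of degree at least $\kappa d$. Each has at least half of its neighbors in $B_t$. Then $S=U\cup B_t$ has at most $3|U|$ vertices and spans at least $\kappa d|U|/4$ edges, a contradiction.

With high probability $Z_{1/2}\le ne^{-d/9}$. This follows from Chernoff's bound, with Markov's inequality if $d\to\infty$ and Chebyshev's if $d$ is bounded. Iterating the claim proves the first statement. If $d\ge(1+\varepsilon)\log n$, then with high probability $Z_\kappa=0$ for some $\kappa=\kappa(\varepsilon)$, which proves the second. ∎

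## 5 Applications

We use one observation in all three proofs. Suppose that (1) holds and $m_1\ge\exp(-(\log d)^{9/8})$. Since $m_t\ge d^{(t-1)/2-0.001}m_1$, we have $t^*<T$. By Theorem 1, the lead then increases strictly from day 1 until it is at least $nd^{-0.4}/2$. After that, Proposition 3 applies.

### Proof of Theorem 4

We have $\sqrt d\,L_0/\sqrt n\to\infty$. So Lemma 7(i) and Chebyshev's inequality show that with high probability,
$$L_1\ge\min(n,\sqrt d\,L_0)/K\qquad\text{and}\qquad L_1\ge\sqrt n.$$
If $L_1\ge nd^{-0.4}$, we apply Proposition 3 at once. Otherwise $m_1\ge\sqrt d\,L_0/(Kn)\ge\exp(-(\log d)^{9/8})$, and to verify (1) it is enough to show that $d^{-0.02}\eta\le m_1/2$.

If $d\ge(\log n)^{200}$, this follows from $\eta\le2d^{0.005}/\sqrt n$. If $d<(\log n)^{200}$, it follows from
$$m_1\ge\exp(-(\log d)^{9/8})\ge\max(n^{-1/4},e^{-d/200}).$$
The observation above completes the proof. ∎

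### Proof of Theorem 5

Here $\exp(-(\log d)^{9/8})\le1/n$. By symmetry and by passing to subsequences, we may assume that $L_0\ge0$, and that $L_0\sqrt p$ either tends to infinity or is bounded.

In the first case, the proof of Theorem 4 shows that with high probability, red leads on day 1 and gains every day until unanimity.

In the second case, Lemma 7(ii) shows that with high probability $d^{-0.01}\sqrt n\le|L_1|\le d^{0.005}\sqrt n$. Also $\eta+\sqrt d\,L_0/n=O(d^{0.005}/\sqrt n)$. So (1) holds, after swapping the colors if $L_1<0$, and the observation applies. Red therefore wins with probability $\mathbb P(L_1>0)+o(1)$, which Lemma 7(ii) evaluates.

Finally, a uniformly random coloring has $|L_0|\sqrt p\to\infty$ in probability. ∎

### Proof of Corollary 6

As in the second case above, (1) holds with high probability, up to swapping the colors. Moreover $|m_t|\le d^{-0.24}$, so $|m_{t-1}|<d^{-0.6}$ and $t\le t^*$. Now combine Theorem 1(i) with Lemma 7(ii). ∎

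## 6 Appendix

### Proof of Lemma 8

We count configurations with colored half-edges, in the spirit of Bordenave and Caputo [4]. The *profile* $\omega$ of $H$ records, for each vertex $v$, its history $\sigma^v\in\Sigma_T$ and the number $N_v(\tau)$ of its edge ends that lead to vertices with history $\tau\in\Sigma_T$. Let $M=nd\,\hat\nu$, and let $m=\frac12\sum M(\sigma,\tau)$ be the number of edges. We may assume $1\le m\le nd$, since this fails with probability $e^{-\Omega(nd)}$.

Fix a profile that can occur. By induction on the days, $H$ has this profile exactly when each $v$ has $N_v(\tau)$ edge ends leading into $\{w:\sigma^w=\tau\}$. Counting pairings of half-edges gives
$$\mathbb P(\omega)=e^{-nd/2}\Big(\frac dn\Big)^m\,\frac{\prod_{\sigma<\tau}M(\sigma,\tau)!\ \prod_\sigma(M(\sigma,\sigma)-1)!!}{\prod_{v,\tau}N_v(\tau)!}.$$

The array $M$ determines $\hat Q$. Let $\mathbb P'$ be the law of $n$ independent stars driven by $\hat Q$, whose centers have the initial colors $x_0(v)$. Then
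$$\mathbb P'(\omega)=e^{-nd}\,\frac{\prod_{\sigma,\tau}\big(d\,\hat Q(\tau\|\sigma)\big)^{M(\sigma,\tau)}}{\prod_{v,\tau}N_v(\tau)!}.$$
Stirling's formula and the symmetry of $M$ give $\mathbb P(\omega)\le n^{K4^T}e^J\,\mathbb P'(\omega)$, where
$$J=\frac{nd}2-m+\frac12\sum_{\sigma,\tau}M(\sigma,\tau)\log\frac{\hat\nu(\sigma,\tau)}{\hat Q(\tau\|\sigma)\hat Q(\sigma\|\tau)}.$$

To control $J$, consider modified stars with a Poisson$(2m/n)$ number of leaves. Each leaf sees the center's color on day $s$ before drawing its own, and it draws $\tau_s$ with probability $\hat\nu(\sigma_{\le s},\tau_{\le s})/\hat\nu(\sigma_{\le s},\tau_{<s})$. The product of these probabilities telescopes against $\hat Q(\sigma\|\tau)$. So the Poisson mean attached to $(\sigma,\tau)$ becomes $d\,\hat\nu(\sigma,\tau)/\hat Q(\sigma\|\tau)$.

The modified stars thus produce $\omega$ with probability exactly $e^{2J}\mathbb P'(\omega)$. It follows that the profiles with array $M$ have total $\mathbb P'$-probability at most $e^{-2J}$. For any set $\mathcal B$ of profiles, we conclude that
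$$\mathbb P(H\text{ has array }M\text{ and profile in }\mathcal B)\le n^{K4^T}e^J\min\big(e^{-2J},\mathbb P'(\mathcal B)\big)\le n^{K4^T}\sqrt{\mathbb P'(\mathcal B)}.\tag{15}$$

Under $\mathbb P'$, apply Bernstein's inequality to the averages of
$$\sigma_{t+1},\qquad\sigma_1(\deg-d)/\sqrt d,\qquad f=\mathbf 1\{\text{center has history }\sigma\}\,N(\tau)/d.$$
The first two have $k$th absolute moments at most $k!K^k$. Their averages therefore deviate by at most $K\sqrt{z/n}$, except with probability $2e^{-z}$, for $z\le n$.

For the third, $f\le\deg/d$ and $\mathbb P'(\deg>2d)\le e^{-d/3}$, so $\mathbb Ef^k\le k!K^k(\mathbb Ef+e^{-d/6})$. Hence, except with probability $2e^{-z}$, the square root of the average of $f$ is within $K(\sqrt{z/n}+e^{-d/12})$ of $\sqrt{\mathbb E_{\hat Q}f}$.

Let $\mathcal B$ be the event that one of these bounds fails. There are at most $n^{K4^T}$ arrays $M$. Taking $z=K4^T\log n$ with $K$ large and summing (15) proves the statements about $H$. For $G$, we increase $z$ by $2d^2$ to pay for conditioning on $H$ being simple. ∎

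### Proof of Lemma 9

Write $\lambda_\tau=dP(\tau)$. Couple each $N(\tau)$ to $\lambda_\tau+\sqrt{\lambda_\tau}Z_\tau$ as in Section 2, with the $Z_\tau$ independent. Let
$$Y=\sum_\tau N(\tau)\tau,\qquad Y'=\sum_\tau(\lambda_\tau+\sqrt{\lambda_\tau}Z_\tau)\tau.$$
Then $\mathbb E\|Y-Y'\|_\infty=O^*(1)$. The vector $Y'/\sqrt d$ is Gaussian with mean $\mu$ and covariance $C'=\sum P(\tau)\tau\tau^{\mathsf T}$, whose diagonal entries are 1.

Let $O_\sigma$ be the open orthant with signs $\sigma_1,\dots,\sigma_{t+1}$, and let $w$ be any integer vector of size $O^*(1)$. The events $Y+w\in\Omega_\sigma$ and $Y'\in O_\sigma$ can differ only if $\|Y-Y'\|_\infty>d^{1/4}$ or some $|Y'_s|\le2d^{1/4}$. This has probability $O^*(d^{-1/4})$.

We also have $C'=C+O(\varepsilon)$ entrywise. By Proposition 2(ii), replacing $C'$ by $C$ changes the Gaussian density and its gradient by $O^*(\varepsilon)$ in $L^1$. This proves the first formula.

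Call $\tau$ *common* if $1/P(\tau)=O^*(1)$. For common $\tau$, the Poisson size-bias identity gives
$$F_P(\sigma,w+\tau)-F_P(\sigma,w)=\mathbb E\Big[\mathbf 1\{Y+w\in\Omega_\sigma\}\,\frac{N(\tau)-\lambda_\tau}{\lambda_\tau}\Big].$$
Use the coupling, truncating $Z_\tau$ at $\log d$. The right side becomes $\lambda_\tau^{-1/2}\big(\mathbb E[Z_\tau;\,Y'\in O_\sigma]+O^*(d^{-1/4})\big)$. Gaussian integration by parts then gives
$$\sqrt d\,\big(F_P(\sigma,w+\tau)-F_P(\sigma,w)\big)=\langle\nabla\Gamma_\sigma(\mu),\tau\rangle+O^*(\varepsilon+d^{-1/4}).\tag{16}$$

For each $k\le t$, there are two common histories in $\Sigma_t$ that agree before day $k$ and differ on day $k$. To find them, take the likeliest extensions of the two histories in Proposition 2(iii), or of the two initial colors if $k=0$.

Half of their differences form a triangular matrix with unit diagonal and entries in $\{0,\pm1\}$. So $w-w'$ is an integer combination of common histories, with coefficients of size $O(2^t)$. We can therefore walk from $w'$ to $w$ in $O^*(1)$ steps, each adding or subtracting a common history. Summing (16) along this walk proves the second formula. ∎
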